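# Maximum PBH Mass and Galaxy Kinematics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral distortions of the Cosmic Microwave Background limit the mass of Primordial Black Holes (PBHs) only for particular formation mechanisms. We derive a limit, independent of the statistics of the primordial perturbations, from the cold dark matter which a PBH binds. Under standard secondary infall, a PBH born heavier than $5\times10^{10}M_\odot$ gives its host galaxy a velocity dispersion above any reliably measured. This mass is twenty times below the proposed maximum of $10^{12}M_\odot$. Applied to galaxy clusters, the same calculation excludes birth masses above $10^{13}M_\odot$ throughout a volume of $10^{11}\,{\rm Mpc}^3$.

---

*Introduction.* General relativity attaches no scale to the mass of a black hole. It has been known for more than half a century [1] that black holes could form in the early universe, with a mass comparable to that inside the horizon,

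$$M\sim10^5M_\odot\,(t/1\,{\rm s}).\tag{1}$$

The radiation era thus has room for masses up to about $10^{17}M_\odot$, and one would like to know how much of this range can be occupied.

Frampton [2] argued that PBHs formed after the thermalisation time, $t\sim10^7$ s, would give the CMB an unacceptable $\mu$-distortion, so that $M\le10^{12}M_\odot$. He took the nearness of this figure to the heaviest known black holes as a sign that those are primordial.

The distortion, however, depends on how the PBHs are made. For Gaussian perturbations the limit is far stronger, about $10^4M_\odot$ [3,4], and we do not improve on that case. For sufficiently non-Gaussian perturbations there is no limit on the mass [4,5], and vacuum bubbles also evade the argument [6]. The distortion around a single hole of $10^{12}M_\odot$ is only about $10^{-7}$ [7].

Much less is known independently of the mechanism. The lowest such ceiling of which we are aware is that of Lacki [8], who uses shadows on the CMB to exclude $M\gtrsim10^{17}M_\odot$ inside the last scattering surface. Lighter PBHs are limited in their share $f_{PBH}$ of the dark matter, by isocurvature perturbations [9] and by weak lensing [10].

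We shall use the fact that a PBH gathers a halo. This seed effect is old [11,12]. Its halo profile is well studied [13], and it has been invoked both to make galaxies and to limit $f_{PBH}$ [14,15]. What we add is an explicit lower bound on the mass bound within a given radius, and its conversion into a maximum birth mass for each observed host.

*Growth of the Seed.* Throughout, $M$ is the mass at birth and $M_{11}=M/10^{11}M_\odot$. We take the comoving matter density to be $\rho_m=3.97\times10^{10}M_\odot\,{\rm Mpc}^{-3}$, of which a fraction $f=0.843$ is dark. The time variable is $y=a/a_{eq}$, with $a_{eq}=1/3400$. We make three assumptions.

(i) The hole forms in the radiation era, from a disturbance a few horizon lengths across, and its mass is not drawn from the dark matter. The compensating deficit in the radiation travels outward as a sound front and leaves no deficit behind it [7]. We neglect the impulse of the front itself. This is suppressed by the value of $y$ at formation, which is below $10^{-2}$ for $M\le10^{13}M_\odot$.

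(ii) The dark matter is cold and collisionless, and its flow is spherical. Until a shell turns around it crosses no other, and the baryon density inside it is not below the cosmic mean.

(iii) If a shell turns around at proper radius $R_{ta}$, then after virialisation the mass inside $\lambda R_{ta}$ is at least that which the shell enclosed. We adopt the usual value $\lambda=1/2$ but keep $\lambda$ explicit.

The similarity solution for infall onto a seed has $\lambda\simeq0.4$ [12]. Simulations find that such cusps persist in three dimensions and survive mergers [16].

Consider a shell of initial comoving radius $r$, enclosing matter of mass $m=4\pi\rho_mr^3/3$. Its comoving radius $x=r(1-\xi)$ obeys $d(a^2\dot x)/dt=-G\,\delta M/(ax^2)$, where $\delta M$ is the enclosed excess mass. With the Friedmann equation for matter and radiation this becomes

$$(p\,\xi')'=\frac{q\,\delta M}{3m(1-\xi)^2},\qquad p=y\sqrt{1+y},\qquad q=\frac{3}{2\sqrt{1+y}},\tag{2}$$

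where a prime means $d/dy$. All the shells we use turn around at $z>2$, where the cosmological constant is negligible.

The shell feels the hole only after the sound front has passed. Conformal time $\eta$ satisfies $\sqrt{1+y}=1+\eta/(272\,{\rm Mpc})$, and the sound speed exceeds $0.54c$ for $y<0.6$. The front has therefore passed by the time $y_s$ given by

$$\sqrt{1+y_s}=1+r/(147\,{\rm Mpc}).\tag{3}$$

From then on, assumptions (i) and (ii) give $\delta M\ge M+fm\,[1-(1-\xi)^3]$.

Let $\nu=fm/M$ be the enclosed dark mass in units of the seed, and put $w=1+3\nu\xi$. For $0\le\xi<1$ we have $1-(1-\xi)^3\ge3\xi(1-\xi)^2$. Hence Eq. (2) implies, without any linearisation,

$$(p\,w')'\ge f\,q\,w,\qquad w(y_s)\ge1,\qquad w'(y_s)\ge0.\tag{4}$$

The Mészáros equation $(pu')'=qu$ has the two positive solutions [11]

$$U=1+\tfrac32y,\qquad D=U\ln\frac{\sqrt{1+y}+1}{\sqrt{1+y}-1}-3\sqrt{1+y},\tag{5}$$

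with $D'<0$ and $p(U'D-UD')=1$. The solution with $u(y_s)=1$ and $u'(y_s)=0$ is

$$u=hU+\tfrac32\,p(y_s)\,D,\qquad h=-pD'\big|_{y_s}=1+3y_s-\tfrac32\,p(y_s)\ln\frac{\sqrt{1+y_s}+1}{\sqrt{1+y_s}-1}.\tag{6}$$

The factor $h<1$ measures the growth lost in waiting for the front.

Because $f<1$,

$$\big(p\,(u^f)'\big)'=fq\,u^f-f(1-f)\,p\,u^{f-2}u'^2\le fq\,u^f .$$

The difference $d=w-u^f$ therefore satisfies $(pd')'\ge fqd$, with $d\ge0$ and $d'\ge0$ at $y_s$. Integrating twice gives a Volterra inequality with a positive kernel, so $d$ and $d'$ remain non-negative:

$$w\ge u^f\ge\left(\tfrac32hy\right)^f,\qquad w'\ge(u^f)'.\tag{7}$$

The bound $w\ge(\frac32hy)^f$ also holds before $y_s$, since there $\frac32hy\le1$.

The proper radius of the shell is $a_{eq}\,y\,r(1-\xi)$, and by Eq. (7) it is at most

$$\frac{a_{eq}\,r}{3\nu}\;y\left[1+3\nu-\left(\tfrac32hy\right)^f\right].\tag{8}$$

This expression peaks where $(\frac32hy)^f=(1+3\nu)/(1+f)$ and later becomes negative, so the shell must turn around. Writing $r=r_M\nu^{1/3}$, with $r_M=(3M/4\pi f\rho_m)^{1/3}=0.893\,M_{11}^{1/3}$ Mpc, we obtain

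$$R_{ta}\le\frac{R_*}{h}\,\nu^{-2/3}\left(\nu+\tfrac13\right)^{1+1/f},\qquad R_*=\frac{2f}{3(1+f)}\left(\frac3{1+f}\right)^{1/f}a_{eq}\,r_M=0.143\,M_{11}^{1/3}\ {\rm kpc}.\tag{9}$$

For $\nu\ge0.06$ one has $(\nu+\frac13)^3\le\nu(1+\nu)^2$. Raise this to the power $2/3$ and bound the remaining factor $(\nu+\frac13)^{1/f-1}$ by $(1+\nu)^{1/f-1}$. The result is $R_{ta}\le(R_*/h)(1+\nu)^b$, with $b=\frac13+\frac1f=1.520$.

The shell encloses a mass $M(1+\nu)$, so assumption (iii) gives

$$M(<R)\ge M\left(\frac{hR}{\lambda R_*}\right)^{1/b}.\tag{10}$$

At the radii left out, $R\lesssim0.1\,M_{11}^{1/3}$ kpc, the hole alone supplies this mass to within 6 per cent.

For all shells with $r\le4.2$ Mpc we may use the common starting time $y_s=0.058$, for which $h=0.79$. With $\lambda=1/2$ these shells cover $R\le105$ kpc when $M_{11}\le1$, and

$$M(<R)\ge1.75\times10^{12}M_\odot\;M_{11}^{0.781}\left(\frac{R}{7\,{\rm kpc}}\right)^{0.658}(2\lambda)^{-0.658}.\tag{11}$$

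We have used only a lower bound on the mass of the hole. A heavier seed therefore obeys every inequality derived for a lighter one.

*Maximum PBH Mass.* Equation (11) says that the squared circular speed satisfies

$$v_c^2(R)\ge V(R),\qquad V\propto R^{-0.342},$$

where $V$ is $G/R$ times its right-hand side. Stars and gas can only add to $v_c$. What is observed, however, is the line-of-sight velocity dispersion $\sigma$ inside an aperture, and we want to bound this without knowing the light profile.

Take a spherical stellar system in equilibrium about the hole, and from here on let $r$ denote proper radius within it. Let $\ell(r)$ be its luminosity density, $\sigma_r^2$ the radial second moment of the velocities, and $\sigma_t^2$ that of each tangential component.

An aperture of projected radius $R$ sees the part $|\cos\theta|\ge\gamma$ of the sphere of radius $r$. Here $\theta$ is measured from the line of sight, $\gamma=(1-R^2/r^2)^{1/2}$ for $r>R$, and $\gamma=0$ otherwise. Integrating $\sigma_r^2\cos^2\theta+\sigma_t^2\sin^2\theta$ over that part gives

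$$\sigma^2\int r^2\ell\,(1-\gamma)\,dr=\int r^2\ell\left[\frac{1-\gamma^3}3\,\sigma_r^2+\left(1-\gamma-\frac{1-\gamma^3}3\right)\sigma_t^2\right]dr.\tag{12}$$

Now multiply the Jeans equation, $d(r^2\ell\sigma_r^2)/dr=r\ell\,(2\sigma_t^2-v_c^2)$, by $g=r(1-\gamma^3)/3$ and integrate by parts. Since $dg/dr=(1-\gamma^3)/3-\gamma(1-\gamma^2)$, combining the result with Eq. (12) yields

$$\sigma^2=\Big\langle\tfrac13(1+\gamma+\gamma^2)\,v_c^2+\gamma(1+\gamma)(\sigma_r^2-\sigma_t^2)\Big\rangle ,\tag{13}$$

where the average is over the light in the aperture. Aperture formulae of this kind are known [17].

For isotropic or radially biased orbits the second term is non-negative. For the first term we claim that $(1+\gamma+\gamma^2)\,v_c^2(r)\ge V(R)$ whenever $s=r/R\le15$. There are three cases.

- For $s\le1$ it holds because $V$ is decreasing. At the tiny radii left out of Eq. (10), the hole alone gives $v_c^2>V(R)$.
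- For $1\le s\le2$, concavity gives $1+\gamma^2=2-s^{-2}\ge1+\frac34(s-1)\ge s^{0.342}$.
- For $2\le s\le15$ we have $1+\gamma+\gamma^2>2.6>15^{0.342}$.

Provided that negligible light in the aperture comes from beyond $15R$, it follows that $\sigma^2\ge V(R)/3$ for any light profile. A smaller aperture only increases $\gamma$, so it obeys the same bound. Numerically,

$$\sigma\ge599\ {\rm km\,s^{-1}}\;M_{11}^{0.390}\left(\frac{R}{7\,{\rm kpc}}\right)^{-0.171}(2\lambda)^{-0.329},\tag{14}$$

and therefore

$$M\le4.8\times10^{10}M_\odot\left(\frac{\sigma}{450\,{\rm km\,s^{-1}}}\right)^{2.56}\left(\frac{R}{7\,{\rm kpc}}\right)^{0.44}(2\lambda)^{0.84}.\tag{15}$$

The condition on the orbits is mild. For a flat rotation curve and $\ell\propto r^{-2}$, even purely circular orbits in Eq. (12) give $\sigma^2=v_c^2/4$, which would raise the limit by less than 50 per cent.

*Observed Galaxies and Clusters.* The Sloan Digital Sky Survey has been searched for the galaxies of highest dispersion out to $z=0.3$ [18]. Its fibres have a projected radius of at most 7 kpc at those redshifts. Once superpositions are removed by high-resolution imaging, the largest dispersion is $426\pm30\ {\rm km\,s^{-1}}$. Follow-up spectroscopy gives a maximum of $444\ {\rm km\,s^{-1}}$ [19]. With $\sigma\le456\ {\rm km\,s^{-1}}$, Eq. (15) yields

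$$\boxed{M\le5\times10^{10}M_\odot}\tag{16}$$

for a PBH at the centre of any of these galaxies. If the shells did not contract at all after turnaround, so that $\lambda=1$, the limit would still be $9\times10^{10}M_\odot$.

To turn this into a number density we must also assume that a seeded halo contains a galaxy which the search would have recognised. A seed at the limit has by now gathered the halo of a galaxy group. The central galaxies of such groups are bright enough for the survey out to $z\simeq0.2$, over the roughly $2000\ {\rm deg}^2$ searched, which is a volume of about $10^8\,{\rm Mpc}^3$.

This volume is an estimate, uncertain by a factor of a few because the follow-up was incomplete. It is safest near the limit, since very much broader lines might be misclassified. Finding no object implies, at 95 per cent confidence for a Poisson population,

$$n\lesssim3\times10^{-8}\,{\rm Mpc}^{-3},\qquad f_{PBH}\lesssim5\times10^{-8}\quad{\rm at}\quad M=5\times10^{10}M_\odot.\tag{17}$$

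Clusters give a higher ceiling in a volume a thousand times larger. Take the shell with initial comoving radius 26 Mpc, for which $m=2.9\times10^{15}M_\odot$, $y_s=0.385$ and $h=0.449$.

On this scale we may let the baryons fall in after they decouple at $y_d=3.2$. The total excess mass $Mw$ then obeys the Mészáros equation while it remains linear. The coefficient of the growing mode $U$ is the constant $A=p\,(Dw'-D'w)$. By Eq. (7), $w$ and $w'$ at $y_d$ are at least $fu^{f-1}$ times $u$ and $u'$ respectively. Since $D>0>D'$ and $u(y_d)=2.63$,

$$A\ge f\,u(y_d)^{f-1}\,h=0.325 .\tag{18}$$

The linear overdensity inside the shell in the matter era is therefore

$$\delta=\tfrac32\,Ay\,\frac Mm\ge5.6\,a\left(\frac{M}{10^{13}M_\odot}\right).\tag{19}$$

A spherical shell turns around at proper radius $\frac35r\,a/\delta$ and collapses when $\delta=1.686$. For $M\ge10^{13}M_\odot$ it therefore collapses before $z=2.2$, leaving $2.9\times10^{15}M_\odot$ inside 1.4 Mpc. The mean density within that radius exceeds 500 times critical at $z\le1$, and 200 times critical at $z\le2$.

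At $z\le1$ such an object would outweigh the heaviest known clusters, which have $M_{500c}\simeq2\times10^{15}M_\odot$. At $z>1$ it would be both heavier and earlier than El Gordo, which has $M_{200c}\simeq2\times10^{15}M_\odot$ at $z=0.87$ [20].

The Atacama Cosmology Telescope has searched $12{,}590\ {\rm deg}^2$ of clean sky for the Sunyaev–Zel'dovich effect. The search is 90 per cent complete above about $5\times10^{14}M_\odot$, and El Gordo remains its most extreme cluster [21]. Provided that a seeded halo holds hot gas as other massive clusters do, we conclude that

$$M<10^{13}M_\odot\tag{20}$$

throughout the $1.15\times10^{11}\,{\rm Mpc}^3$ surveyed to $z=1.5$. This corresponds to $n<2.6\times10^{-11}\,{\rm Mpc}^{-3}$, or $f_{PBH}<8\times10^{-9}$ at the limiting mass.

The ceilings (16) and (20) lie six and four orders of magnitude below that of [8]. They apply to smaller volumes, and only to the mass at birth, so the comparison is best made through abundances.

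Weak lensing excludes $f_{PBH}>10^{-4}$ for $M\gtrsim10^{10}M_\odot$ in the more aggressive halo model of [10]. For the isocurvature bound, we take the Planck limit quoted in [9], $\mathcal P_{\rm iso}<1.8\times10^{-9}$ at $k=0.1\,{\rm Mpc}^{-1}$, which is only slightly weaker than their full analysis. Applying it to the shot noise $\mathcal P_{\rm iso}=f_{PBH}Mk^3/(2\pi^2f\rho_m)$, with no nonlinear cut-off at all, gives $f_{PBH}M<1.2\times10^6M_\odot$. The limits on $f_{PBH}$ are then as follows.

| Birth mass | Weak lensing [10] | Isocurvature, no cut-off | This work |
|---|---|---|---|
| $5\times10^{10}M_\odot$ | $10^{-4}$ | $2\times10^{-5}$ | $5\times10^{-8}$ |
| $10^{13}M_\odot$ | – | $1\times10^{-7}$ | $8\times10^{-9}$ |

Well above either ceiling the extrapolated shot-noise limit becomes the smaller number. It constrains a variance, however, whereas Eqs. (16) and (20) apply to individual objects.

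*Remarks on Primordiality.* The limit (16) is close to the heaviest dynamically measured black holes, about $4\times10^{10}M_\odot$ [22]. This closeness is not evidence for a primordial origin, because both numbers are read from the most massive galaxies. It also happens to equal the maximum mass attainable by luminous accretion [23], which is an unrelated limit and says nothing about masses at birth.

A sharper test is to apply Eq. (11) to one galaxy at a time. The heaviest black hole considered in [2] is that of NGC 1277, at $1.7\times10^{10}M_\odot$, a value since revised to $5\times10^9M_\odot$ [24]. Had it been born with the larger mass, there would be $4\times10^{11}M_\odot$ within 6 kpc, almost all of it dark.

Dynamical models find instead a total of about $2\times10^{11}M_\odot$ there, of which less than 5 per cent is dark [25]. If those models are right, and dark matter has not been stripped from within the stellar body, Eq. (11) gives

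$$M\lesssim2\times10^8M_\odot\qquad({\rm NGC\ 1277}),\tag{21}$$

so that only a few per cent at most of this hole can be primordial. For Sgr A* the same inequality asks for only $7\times10^8M_\odot$ inside the solar circle, and there is no conflict. Light primordial seeds are likewise untouched. Our conclusion, under the assumptions stated, is that:

**whatever the statistics of the primordial perturbations, no galaxy in the searches above is centred on a black hole born heavier than $5\times10^{10}M_\odot$.**

The natural next step is to extend the search for high dispersions to the much larger spectroscopic surveys now under way, allowing explicitly for very broad lines. A galaxy with $\sigma$ well above $500\ {\rm km\,s^{-1}}$, dominated by dark matter in its inner few kiloparsecs, would be a strong candidate host for a heavier PBH. If none is found, Eq. (16) will hold over a far greater volume.
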